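\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\PConf}{\operatorname{PConf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
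\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}

\title{Rigidity and exotic sections for configuration spaces of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the continuous rules that add $m$ new points to $n$ distinct ordered points of $\R^d$, for $d\ge3$ and $n\ge 4$. The obvious rules, called cablings, put each new point near an old point or near infinity. We show that, up to finite ambiguity, whether there are other rules depends only on $n$ modulo $d-2$.

1. If $n\not\equiv 2,3 \pmod{d-2}$, then every rule is rationally homotopic to a cabling.

2. If $n\equiv 2$ or $3\pmod{d-2}$, then there are infinitely many rational homotopy classes of rules that contain no cabling.

3. For $m=1$ we classify the rules on integral homology, and we compute the ranks of all homotopy groups of the space of rules at every cabling.

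These results follow from a vanishing theorem for the cohomology of the Drinfeld--Kohno Lie algebra with coefficients in spaces of paths.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ distinct points move around in a manifold. In which ways can further points accompany them, continuously and without collisions? Write $\PConf_n(\R^d)$ for the space of ordered $n$-tuples of distinct points of $\R^d$. Forgetting $m$ points gives the fiber bundle of Fadell and Neuwirth \cite{FN},
\[
f_{n,m}:\PConf_{n+m}(\R^d)\to\PConf_n(\R^d).
\]
A \emph{multisection} is a continuous section of $f_{n,m}$. When $m=1$ we just say \emph{section}. For $d\ge3$ the base is simply connected, so it makes no difference whether the new points are ordered.

Chen \cite{Chen} proved that for $d=2$ and $n>3$ every section is homotopic to one of two kinds: the new point stays near one of the old points, or it stays near infinity. Chen then asked for the classification of multisections over other manifolds \cite[Problem 7.2]{Chen}. In this paper we study this problem for $\R^d$, in all dimensions $d\ge 3$.

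The two constructions make sense in any dimension. We call the resulting sections \emph{standard}. A standard section is given by its \emph{center} $p\in\{1,\dots,n,\infty\}$ and by a \emph{direction map} $v:\PConf_n(\R^d)\to S^{d-1}$, which says in which direction the new point lies. More generally, a \emph{cabling} places a small cluster of new points around each old point and a large cluster around the whole configuration. See Section 2.1 for the definitions.

Two multisections are \emph{rationally homotopic} if they become homotopic after composition with the rationalization of $\PConf_{n+m}(\R^d)$. Each rational homotopy class contains only finitely many homotopy classes of multisections (Section 2.2). A classification up to rational homotopy is therefore a classification up to finite ambiguity.

\begin{thm}[\bf Classification of multisections]\label{main}
Let $d\ge3$, $n\ge4$ and $m\ge1$.

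(1) If $n\not\equiv2,3\pmod{d-2}$, then every multisection of $f_{n,m}$ is rationally homotopic to a cabling.

(2) If $n\equiv2$ or $3\pmod{d-2}$, then $f_{n,m}$ has infinitely many multisections that are pairwise not rationally homotopic, none of which is rationally homotopic to a cabling.
\end{thm}

For $d=2$ the condition in (1) would read $n\neq2,3$, which matches the range in Chen's theorem. So the two exceptional values of $n$ in the plane recur with period $d-2$ in higher dimensions. For $d=3,4$ every $n$ is exceptional.

For one new point we can say much more. Call two sections \emph{homologous} if they induce the same map on integral homology. For distinct real numbers $a_1,\dots,a_n$, call the map $S^{d-1}\to \PConf_n(\R^d)$, $u\mapsto(a_1u,\dots,a_nu)$, a \emph{collinear sphere}. A standard section is \emph{balanced} if its direction map has degree $1$ on some collinear sphere. For example, $v=(x_2-x_1)/|x_2-x_1|$ gives a balanced section, and a constant $v$ gives an unbalanced one. With $\mu$ the M\"obius function, put
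\[
\ell_r=\frac1r\sum_{e\mid r}(-1)^{d(r+e)}\mu(r/e)(n^e-1),\qquad
P(x)=\Big(\sum_{r\ge1}\ell_rx^r\Big)\prod_{j=2}^{n-1}(j-x).
\]
To a standard section $s$ we attach two power series $h^k(x)=\sum_r h^k_rx^r$, for $k=n-2$ and $k=n-1$:
\begin{equation}\label{table}
\begin{array}{l|c|c}
 & h^{n-2}(x) & h^{n-1}(x)\\ \hline
s\text{ unbalanced} & 0 & (1-x)P(x)\\
s\text{ balanced, } d \text{ even} & P(x) & P(x)\\
s\text{ balanced, } d \text{ odd} & xP(x)/(1+x) & P(x)/(1+x)
\end{array}
\end{equation}
Let $E_j$ be the sum of the $h^k_r$ over the pairs $(k,r)$ with $r(d-2)-k(d-1)+1=j$.

\begin{thm}[\bf The space of sections]\label{space}
Let $d\ge3$ and $n\ge4$, and let $\Gamma$ be the space of sections of $f_{n,1}$.

(1) Every section is homologous to a standard section.

(2) If $s$ is standard with direction map $v$, then for all $j\ge1$,
\[
\rank\pi_j(\Gamma,s)=\rank\pi_j\big(\Map(\PConf_n(\R^d),S^{d-1}),v\big)+E_j .
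\]

(3) Let $s$ be standard. Then $E_0>0$ if and only if $n\equiv2\pmod{d-2}$, or $s$ is balanced and $n\equiv3\pmod{d-2}$. If $E_0=0$, every section homologous to $s$ is rationally homotopic to $s$. If $E_0>0$, the sections homologous to $s$ form infinitely many rational homotopy classes. Except when $d=3$ and $s$ is balanced, these classes are parametrized by a subset of $\Q^{E_0}$ that contains a lattice.
\end{thm}

The rank of the nilpotent group $\pi_1$ means its Hirsch length. For example, for four points in $\R^4$ and $s$ unbalanced, $E_0=173$. Theorem \ref{space} also applies when the old points are unordered.

\begin{cor}[\bf Unordered configurations]\label{unordered}
Let $d\ge3$, $n\ge4$ and $n\not\equiv2\pmod{d-2}$. Every section of $\PConf_{n+1}(\R^d)/\Sigma_n\to\PConf_n(\R^d)/\Sigma_n$ pulls back to a section of $f_{n,1}$ that is rationally homotopic to adding a point at infinity.
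\end{cor}

\begin{rmk}
Our answer to Chen's problem is not an integral one. We do not count the finitely many homotopy classes within a rational class, and we do not treat manifolds other than $\R^d$.
\end{rmk}

The classification in \cite{Chen}, and the work of Chen and Salter \cite{CS} on multisections over the $2$-sphere, use the Nielsen--Thurston theory of braids. That tool is not available when $d\ge3$. The closest earlier work in higher dimensions is that of Chen, Gadish and Lanier \cite{CGL}, who used the cohomology ring of $\PConf_n(\R^d)$ to show that sections rarely exist over a closed ball. Our proof of Theorem \ref{space}(1) starts from the same ring.

To pass from homology to homotopy we use the formality theorem of Fresse and Willwacher \cite{FW} and Berglund's model for mapping spaces \cite{Ber}. They turn the problem into one about the cohomology of the Drinfeld--Kohno Lie algebra. The main new ingredient is Theorem \ref{vanish}, which shows that the relevant cohomology lives in degrees $n-2$ and $n-1$ only. The congruences come from these two degrees. One step in its proof, Lemma \ref{tori}, is a graded Lie analogue of a known principle for hyperplane arrangements: cohomology can be shown to vanish by testing the coefficients on boundary tori. That principle is due to Denham, Suciu and Yuzvinsky \cite{DSY}. The idea of testing only the tori attached to part of the boundary appears in work of Cohen, Dimca and Orlik \cite{CDO}.

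\para{The structure of the paper}
\begin{itemize}
\item Section 2 defines cablings and recalls the rational models.
\item Section 3 classifies sections on homology, which is Theorem \ref{space}(1).
\item Section 4 states Theorem \ref{vanish} and deduces Theorem \ref{main}(1) from it.
\item Section 5 proves Theorem \ref{vanish}.
\item Section 6 constructs the exotic sections and proves the remaining statements.
\item Section 7 poses some problems.
\end{itemize}

\section{The construction and background on rational models}

From now on $d\ge3$, $n\ge4$, $\ve=(-1)^d$, $[n]=\{1,\dots,n\}$ and $B=\PConf_n(\R^d)$. The new points are labelled by a set $J$ with $m$ elements. When $m=1$ the new point is $x_0$.

\subsection{Constructing sections}
Choose a partition $J=J_1\sqcup\dots\sqcup J_n\sqcup J_\infty$, with empty parts allowed. Define
\[
\kappa:B\times\prod_p\PConf_{J_p}(\R^d-0)\to\PConf_{n+m}(\R^d)
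\]
as follows. Given $x\in B$ and configurations $(g_a)_{a\in J_p}$, put $x_a=x_p+\delta g_a$ if $a\in J_p$ with $p\in[n]$, and $x_a=x_1+Rg_a$ if $a\in J_\infty$. Here $\delta>0$ is small and $R>0$ is large, and both depend continuously on $(x,g)$. The homotopy class of $\kappa$ does not depend on these choices.

\begin{defn}[\bf Cablings and standard sections]
A \emph{cabling} is a multisection $\kappa\circ(\mathrm{id},g)$, where $g:B\to\prod_p\PConf_{J_p}(\R^d-0)$ is any continuous map. For $m=1$ a cabling is a \emph{standard section}. Its \emph{center} is the $p$ with $0\in J_p$, and its \emph{direction map} is $v=g/|g|$.
\end{defn}

The map $\kappa$ has a left homotopy inverse $\rho$. It records $x$, the differences $x_a-x_p$ for $a\in J_p$ with $p\in[n]$, and the differences $x_a-x_1$ for $a\in J_\infty$. Since $\PConf_{J_p}(\R^d-0)\simeq\PConf_{J_p\sqcup\{*\}}(\R^d)$, the map $\kappa$ is, up to homotopy, an iterated composition in the little $d$-disks operad.

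\para{Inversions}
Fix $p\in[n]$. Let $\iota_p$ keep $x_p$ fixed and send every other point $x_i$ to $x_p+(x_i-x_p)/|x_i-x_p|^2$. This is an automorphism of the bundle $f_{n,1}$. Up to homotopy it exchanges the standard sections with center $p$ and those with center $\infty$, replacing $v$ by $v\circ\iota_p$. Up to translation it permutes the collinear spheres. So it preserves the property of being balanced.

\subsection{Background}
For the facts in the next two paragraphs see \cite{FH} and \cite{FW}.

The integral cohomology of $B$ is torsion free and generated by classes $\omega_{ij}=\ve\omega_{ji}$ of degree $d-1$, pulled back from $S^{d-1}$ by the direction of $x_j-x_i$. They satisfy $\omega_{ij}^2=0$ and the Arnold relation
\begin{equation}\label{arnold}
(\omega_{ik}-\omega_{ij})(\omega_{jk}-\omega_{ji})=0 .
\end{equation}
Put $A^k=H^{k(d-1)}(B;\Q)$ and $A=\bigoplus_k A^k$. We call $k$ the \emph{$A$-degree}. The $\omega_{ij}$ with $i<j$ are a basis of $A^1$, and $\sum_k\dim A^k\,x^k=\prod_{j=1}^{n-1}(1+jx)$. In particular $A^k=0$ for $k\ge n$.

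For a finite set $I$, the \emph{Drinfeld--Kohno Lie algebra} is $\ft_I=\pi_*(\Omega\PConf_I(\R^d))\otimes\Q$. It is generated by elements $t_{ij}=\ve t_{ji}$ of degree $d-2$, dual to the $\omega_{ij}$, with relations
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad(i,j,k,l\text{ distinct}).
\]
The \emph{weight} is the bracket length. Forgetting a point $j$ gives a surjection $\ft_I\to\ft_{I-j}$ whose kernel is free on the $t_{ij}$. Write $\ft_n=\ft_{[n]}$ and $\ft_{n+1}=\ft_{\{0,\dots,n\}}$. The algebras $A$ and $U(\ft_n)$ are Koszul dual. So for a $\ft_n$-module $V$, the cohomology $H^*(\ft_n;V)$ is computed by $A\otimes V$ with differential $\partial=\sum_{i<j}\omega_{ij}\otimes t_{ij}$.

All our modules are graded by weight, bounded below and finite dimensional in each weight. All Lie algebras are graded, and the Koszul sign rule is in force. We ignore shifts of grading when we identify modules. PBW stands for the Poincar\'e--Birkhoff--Witt theorem.

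We use three results from rational homotopy theory.

\para{(R1) Formality}
By \cite[Theorem B]{FW}, the little $d$-disks operad, together with its forgetful maps, is rationally modelled by the Lie algebras $\ft_I$ with zero differential. In particular $A$ is a model of $B$, and $f_{n,m}$ and $\kappa$ are modelled by the Lie homomorphisms that they induce.

\para{(R2) Mapping spaces}
Let $Y$ be simply connected of finite type, with a Lie model $\fg$ that has zero differential. Give $A^k$ the homological degree $-k(d-1)$. A \emph{Maurer--Cartan element} is an element $\xi\in A\otimes\fg$ of degree $-1$ with $[\xi,\xi]=0$. Elements $x$ of degree $0$ act on these by the \emph{gauge transformations} $e^{\ad x}$. By \cite[Theorems 1.4 and 1.5]{Ber}, $A\otimes\fg$ is a model for $\Map(B,Y_\Q)$. The set $[B,Y_\Q]$ is the set of gauge classes, and for $j\ge 1$,
\[
\pi_j(\Map(B,Y_\Q),\xi)\cong H_{j-1}(A\otimes\fg,\ad\xi).
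\]

\para{(R3) Finiteness}
Since $B$ has the homotopy type of a finite complex, $[B,Y]\to[B,Y_\Q]$ is finite-to-one, and $\Map(B,Y)\to\Map(B,Y_\Q)$ is a rationalization on each component \cite[Chapter II]{HMR}.

\medskip
Let $Y=\PConf_{n+m}(\R^d)$. The space of multisections is a fiber of $\Map(B,Y)\to\Map(B,B)$. Composition with any multisection splits this fibration. Hence two multisections that are homotopic as maps are homotopic as multisections, and the same holds after rationalization. With (R3), this gives the finiteness claimed in the introduction.

An element of $A^k\otimes\ft_I$ of weight $r$ has degree $r(d-2)-k(d-1)$. So a nonzero component $\xi_k\in A^k\otimes\ft_I$ of a Maurer--Cartan element satisfies
\begin{equation}\label{congruence}
k\equiv1\pmod{d-2},\qquad r=k+\frac{k-1}{d-2}.
\end{equation}
The \emph{linear part} $\xi_1$ is $\sum_{i<j}\omega_{ij}\otimes\varphi(t_{ij})$, where $\varphi:\ft_n\to\ft_I$ is the induced Lie homomorphism. Elements of degree $0$ have $A$-degree at least $1$, so gauge transformations do not change $\xi_1$.

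\section{The classification of sections on homology}

Let $L$ be the kernel of $\ft_{n+1}\to\ft_n$. It is free on the elements $y_i=t_{i0}$. Put $y_\infty=y_1+\dots+y_n$, and let $Z_p$ be the subalgebra generated by $y_p$. It lives in weights $1$ and $2$, and $U(Z_p)=\Q[y_p]$ for both parities of $d$.

By a \emph{linear section} we mean the homomorphism $\sigma:\ft_n\to\ft_{n+1}$ induced by a section $s$ of $f_{n,1}$. On elements of weight one,
\[
\sigma(t)=t+\sum_{i=1}^n\alpha_i(t)y_i,\qquad \alpha_i=s^*\omega_{i0}\in A^1 .
\]
Let $\sigma_\infty$ be given by $\alpha_i=0$ for all $i$. For $p\in[n]$, let $\sigma_p$ be given by $\alpha_p=0$ and $\alpha_i=\omega_{ip}$ for $i\neq p$. These come from the standard sections with constant direction map. The image of $\sigma_p$ commutes with $y_p$.

We say that $\sigma$ has \emph{center} $p$ if $\sigma(t)=\sigma_p(t)+\alpha(t)y_p$ in weight one, for some $\alpha\in A^1$. Equivalently, the image of $\sigma$ normalizes $Z_p$. The formulas show that the center is unique. The inversion $\iota_p$ exchanges $Z_p$ and $Z_\infty$ and preserves the other $Z_i$, so it permutes centers in the same way.

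\begin{prop}\label{center}
Every linear section has a center.
\end{prop}

\begin{proof}
Pulling back \eqref{arnold} gives $(\alpha_i-\omega_{ij})(\alpha_j-\omega_{ji})=0$, and also $\alpha_i^2=0$. Two commuting elements $t,t'$ of weight one span, rationally, a map $S^{d-1}\times S^{d-1}\to B$. Evaluating on it gives
\begin{equation}\label{torus}
(\alpha_i-\omega_{ij})(t)\,(\alpha_j-\omega_{ji})(t')=\ve\,(\alpha_i-\omega_{ij})(t')\,(\alpha_j-\omega_{ji})(t).
\end{equation}
When $d$ is odd we also get $\alpha_i(t)\alpha_i(t')=0$.

For a pair $e=\{a,b\}$, consider the vector $u=u^{ab}$ with coordinates $u_i=\alpha_i(t_{ab})$. Let $C_e$ be the span of the $t_{kl}$ and the $t_{ak}+t_{bk}$ with $k,l\notin e$. It commutes with $t_{ab}$. Write a bar for restriction to $C_e$. Let $[n]/e$ be the set obtained by identifying $a$ and $b$. It has at least three elements, and the nonzero $\bar\omega_{ij}$ give a basis of $C_e^*$ indexed by the pairs in $[n]/e$. For $\{i,j\}\neq e$, equation \eqref{torus} reads
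\begin{equation}\label{residue}
u_i(\bar\alpha_j-\bar\omega_{ji})=\ve u_j(\bar\alpha_i-\bar\omega_{ij}).
\end{equation}
In particular,
\begin{equation}\label{support}
u_i\neq0,\ u_j=0,\ \{i,j\}\ne e\quad\Longrightarrow\quad\bar\alpha_j=\bar\omega_{ji}.
\end{equation}

Suppose that the support of $u$ has at least two images in $[n]/e$. If it is not all of $[n]$, we can find $j$ outside the support and $i,i'$ inside it with three distinct images. This contradicts \eqref{support}. So no $u_i$ vanishes. If $d$ is odd, then every $\bar\alpha_i$ is zero, and \eqref{residue} gives $u_i=u_j$. If $d$ is even, then \eqref{residue} gives
\[
\bar\alpha_j/u_j-\bar\alpha_i/u_i=(1/u_j-1/u_i)\,\bar\omega_{ij}.
\]
Summing around a triangle in $[n]/e$ again gives $u_i=u_j$. Thus every pair $e$ is of one of three types:
\begin{enumerate}
\item[(a)] $u$ is a nonzero constant vector, and $\bar\alpha_i$ is independent of $i$;
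\item[(b)] the support of $u$ is a single index outside $e$;
\item[(c)] the support of $u$ lies in $e$.
\end{enumerate}

\para{Case 1: some pair, say $\{1,2\}$, has type (a)}
Then $u^{12}$, $u^{kl}$ and $u^{1k}+u^{2k}$ are constant vectors for all $k,l\ge3$. Suppose that $u^{1k}$ is not constant. Then neither is $u^{2k}$, and their supports together contain at most three indices. As $n\ge4$, we get $u^{1k}=-u^{2k}$. Their common support must be a single index $i$. Choose $j\neq i$ with $\{i,j\}\not\subset\{1,2,k\}$. Apply \eqref{support} to the pair $\{1,k\}$ and evaluate on $t_{12}+t_{k2}$. This gives $u^{12}_j=\omega_{ji}(t_{12}+t_{k2})=0$, a contradiction. Hence all the $\alpha_i$ are equal, and $\sigma$ has center $\infty$.

\para{Case 2: some pair $\{a,b\}$ has type (b), with support $\{p\}$}
The inversion $\iota_p$ sends $t_{ab}$ to $\pm t_{ab}$ and $y_p$ to $\pm y_\infty$. It therefore takes us to Case 1, and $\sigma$ has center $p$.

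\para{Case 3: all pairs have type (c)}
Then $\alpha_i=\sum_{j\ne i}c_{ij}\omega_{ij}$. For distinct $i,j,k,l$, apply \eqref{torus} to $(t_{ik},t_{jl})$ and to $(t_{ik},t_{ij}+t_{kj})$. We get $c_{ik}c_{jl}=0$ and $c_{ik}(c_{ji}+c_{jk}-1)=0$. In other words:
\begin{equation}\label{affine}
\text{if $c_{ik}\neq0$ and $j\ne i,k$, then $\alpha_j$ is an affine combination of $\omega_{ji}$ and $\omega_{jk}$.}
\end{equation}
If all the $c_{ik}$ vanish, then $\sigma=\sigma_\infty$. Otherwise take $c_{ik}\ne0$ and $j\neq i,k$, and write $\{i,k\}=\{p,p'\}$ with $c_{jp}\neq0$. For $l\notin\{i,j,k\}$, applying \eqref{affine} to $c_{ik}$ and to $c_{jp}$ gives $\alpha_l=\omega_{lp}$. Such an $l$ exists, and $c_{lp}\neq 0$. Applying \eqref{affine} to $c_{lp}$ as well gives $\alpha_j=\omega_{jp}$ and $\alpha_{p'}=\omega_{p'p}$. So $\sigma$ has center $p$.
\end{proof}

\begin{proof}[\bf Proof of (1) of Theorem \ref{space}]
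Let $s$ be a section whose linear section has center $p$. Let $v$ be the direction of $x_0-x_p$ along $s$, or of $x_0-x_1$ if $p=\infty$. The standard section with center $p$ and direction map $v$ has the same classes $\alpha_i$ as $s$. Integral cohomology is torsion free and generated in degree $d-1$, so the two sections are homologous.
\end{proof}

For a linear ordering $\pi$ of $[n]$, put $D_\pi=\sum_{i<_\pi j}t_{ij}$. This is the class of the collinear sphere whose parameters $a_i$ have order $\pi$. We call $\sigma=\sigma_p+\alpha y_p$ \emph{balanced} if $\alpha(D_\pi)=1$ for some $\pi$. For standard sections this agrees with the earlier definition.

\section{An algebraic result and how it implies (1) of Theorem \ref{main}}

Let $\sigma,\sigma'$ be linear sections with centers $p,p'$. Let $V(\sigma,\sigma')$ be the vector space $U(L)\subset U(\ft_{n+1})$ with the $\ft_n$-action
\[
t\cdot u=\sigma(t)u-(-1)^{|t||u|}u\,\sigma'(t).
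\]
It plays the role of the homology of the space of paths, in the fiber of $f_{n,1}$, between the two sections. If $p=p'$, then $U(Z_p)$ is a submodule, corresponding to the paths that stay near the center. Put
\[
\overline V(\sigma,\sigma')=\begin{cases}V(\sigma,\sigma')/U(Z_p)&\text{if }p=p',\\ V(\sigma,\sigma')&\text{if }p\neq p'.\end{cases}
\]

\begin{thm}[\bf Vanishing below the top two degrees]\label{vanish}
For every $\ft_n$-module $N$,
\[
H^k\big(\ft_n;\overline V(\sigma,\sigma')\otimes N\big)=0\qquad\text{for }k\le n-3 .
\]
If $\sigma'$ is unbalanced, this also holds for $k=n-2$.
\end{thm}

In the rest of this section we assume Theorem \ref{vanish}. Let $s$ be a multisection. Each label $a\in J$ gives a section of $f_{n,1}$, and we write $\sigma^a$ for its linear section. Let $J_p$ be the set of labels $a$ such that $\sigma^a$ has center $p$. By Proposition \ref{center}, these sets partition $J$. Let
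\[
\fc=\ft_n\times\prod_p\ft_{J_p\sqcup\{*\}}\subset\ft_{[n]\sqcup J}
\]
be the subalgebra that models the corresponding map $\kappa$.

\begin{prop}\label{gauge}
The Maurer--Cartan element $\xi$ of $s$ is gauge equivalent to one whose components of $A$-degree at most $n-3$ lie in $A\otimes\fc$.
\end{prop}

\begin{proof}
We induct on $m$. For $m=0$ there is nothing to prove. Call one of the labels $0$, and suppose that $0\in J_p$. Let $L'$ be the kernel of forgetting the point $0$. It is free on the elements
\[
w_a=t_{a0}\quad(a\in J-0),\qquad \hat y_i=t_{i0}+\sum_{a\in J_i-0}w_a\quad(i\in[n]).
\]
Put $\hat y_\infty=\sum_i\hat y_i$. Then $L'\cap\fc$ is the subalgebra $L'_p$ generated by $\hat y_p$ and the $w_a$ with $a\in J_p-0$.

Grade $L'$ by the number of letters $w_a$, and let $\mathcal F^q$ be the span of the elements with at least $q$ such letters. The subspace $\mathcal F^1$ is the kernel of $L'\to L$, so it is an ideal of $\ft_{[n]\sqcup J}$. Hence the homomorphism $\varphi:\ft_n\to\ft_{[n]\sqcup J}$ induced by $s$ makes $\gr_{\mathcal F}L'$ a $\ft_n$-module.

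\para{Step 1: $\gr L'/\gr L'_p$ has no cohomology in degrees $k\le n-3$}
On $\gr^0L'=L$ the action is by $\sigma^0$. We have $[t_{ba},w_a]=-[t_{b0},w_a]$ for $b\neq a,0$. It follows that for $t$ of weight one,
\[
[\varphi(t),w_a]\equiv[\sigma^0(t)-\sigma^a(t),w_a]\pmod{\mathcal F^2}.
\]
Write the elements of $U(L')$ as sums of words $u_0w_{a_1}u_1\cdots w_{a_q}u_q$, with each $u_j$ a word in the $\hat y_i$. The formula above gives an isomorphism of modules
\[
\gr U(L')\cong\bigoplus_{q\ge0}\ \bigoplus_{a_1,\dots,a_q}V(\sigma^0,\sigma^{a_1})\otimes V(\sigma^{a_1},\sigma^{a_2})\otimes\dots\otimes V(\sigma^{a_q},\sigma^0).
\]
The subspace $\gr U(L'_p)$ is the sum of the submodules $U(Z_p)^{\otimes(q+1)}$ of those summands in which every $a_j$ lies in $J_p$.

In a summand where some $a_j$ is not in $J_p$, some factor involves two different centers. In any other summand, the quotient by $U(Z_p)^{\otimes(q+1)}$ has a finite filtration whose successive quotients have the form $\overline V\otimes N$. So Theorem \ref{vanish} shows that $\gr U(L')/\gr U(L'_p)$ has no cohomology in degrees $k\le n-3$. By naturality of PBW, $\gr L'/\gr L'_p$ is a direct summand of this module.

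\para{Step 2: moving $\xi$ into $\fc$}
Gauge transformations lift along the map that forgets the point $0$. By induction we may therefore assume that $\xi=\eta+u$ in $A$-degrees at most $n-3$, where $\eta\in A\otimes\fc$ and $u$ has coefficients in a graded complement of $L'_p$ in $L'$.

Suppose that $u\neq0$. Let $k$ be its lowest $A$-degree, and let $q$ be the least number of letters $w_a$ that occurs in $u_k$. If $k=1$ then $q\ge1$, because $\sigma^0$ has center $p$. Consider the equation $[\xi,\xi]=0$ in $A$-degree $k+1$. It shows that $2[\xi_1,u_k]$ lies in $A\otimes L'_p$ if $k>1$, and that $2[\xi_1,u_1]-[u_1,u_1]$ does if $k=1$. In the second case $[u_1,u_1]\in A\otimes\mathcal F^{q+1}$. In both cases the leading part of $u_k$ is a cocycle in $A^k\otimes\gr^q(L'/L'_p)$.

By Step 1 it is a coboundary $\partial x$. This excludes $k=1$, since $x$ would have weight $0$. For $k>1$, lift $x$ to an element of degree $0$ of $A^{k-1}\otimes\mathcal F^q$. Then $e^{\ad x}\xi=\xi-[\xi_1,x]$ modulo $A$-degrees greater than $k$. This removes the leading part of $u_k$ modulo $L'_p$, and it does not change the image of $\xi$ under forgetting $0$. So the pair $(k,q)$ increases lexicographically. Only finitely many pairs can occur, so we eventually reach $u=0$.
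\end{proof}

\begin{proof}[\bf Proof of (1) of Theorem \ref{main} assuming Theorem \ref{vanish}]
Since $n\not\equiv2,3\pmod{d-2}$, \eqref{congruence} shows that a Maurer--Cartan element has no component of $A$-degree $n-1$ or $n-2$. By Proposition \ref{gauge} we may assume that $\xi\in A\otimes\fc$. So $s$ factors rationally through $\kappa$. As $\rho\circ\kappa\simeq\mathrm{id}$, it follows that $s$ is rationally homotopic to $\kappa\circ\rho\circ s$. The latter is a cabling.
\end{proof}

\section{The proof of Theorem \ref{vanish}}

Let $M=U(\ft_{n+1})\otimes_{\sigma'(\ft_n)}\Q$ be the module induced from $\sigma'$. As a $U(L)$-module it is free of rank one. Its restriction along $\sigma$ is $V(\sigma,\sigma')$. The plan is as follows. Step 1 gives a criterion for a $\ft_{n+1}$-module to have cohomology in a single degree. Step 2 checks the criterion for $M$, which is a module over a Lie algebra with one more point. Step 3 integrates out that point.

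\subsection{Step 1: a criterion in terms of tori}
In this step $I=\{0,\dots,n\}$ and $n\ge1$ is arbitrary. For a linear ordering $\pi$ of $I$ that begins with $0$, put
\[
X_j=\sum_{i<_\pi j}t_{ij}\qquad(j\neq0).
\]
Distinct $X_j$ commute. Let $\fa_\pi$ be the subalgebra that they generate. It has as a basis the $X_j$, together with the $[X_j,X_j]$ when $d$ is odd. Let $\fk$ be the kernel of $\ft_I\to\ft_{\{0,1\}}$.

\begin{lem}[\bf Testing on tori]\label{tori}
Let $\fh$ be $\ft_I$ or $\fk$. Let $M$ be a $\ft_I$-module that is free over $U(\fa_\pi\cap\fh)$ for every ordering $\pi$ that begins with $0$. Then $H^*(\fh;M)$ is concentrated in degree $n$ if $\fh=\ft_I$, and in degree $n-1$ if $\fh=\fk$.
\end{lem}

\begin{proof}
For $n=1$, either $\fh=0$ or $\fh=\fa_\pi$ is free on one generator, and the claim is clear. Let $n\ge2$. The kernel $\ff$ of $\ft_I\to\ft_{I-n}$ lies in $\fh$ and is free on the elements $a_i=t_{in}$, $0\le i<n$. The element $a_0$ lies in $\fa_\pi\cap\fh$ when $\pi$ begins with $0,n$, so it acts injectively on $M$. Hence the only cohomology of $\ff$ with coefficients in $M$ is $M'=H^1(\ff;M)$. By the Hochschild--Serre spectral sequence and induction, it suffices to show that $M'$ satisfies the hypothesis of the lemma for $I-n$.

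Fix an ordering of $I-n$ that begins with $0$. To ease notation we write it as $0<1<\dots<n-1$; the label used to define $\fk$ plays no part in the computation. Let $X_1,\dots,X_{n-1}$ and $\fa$ belong to this ordering. Put
\[
Y_j=X_j+t_{nj}=X_j+\ve a_j,\qquad c_k=a_0+\dots+a_k .
\]
Let $\pi_k$ be the ordering of $I$ in which $n$ is inserted just after $k$. The generators of $\fa_{\pi_k}$ are
\[
X_1,\dots,X_k,\ c_k,\ Y_{k+1},\dots,Y_{n-1}.
\]
The defining relations of $\ft_I$ give
\begin{equation}\label{brackets}
[Y_j,a_i]=\begin{cases}0&i<j,\\ [\ve a_j,c_j]&i=j,\\ [\ve a_j,a_i]&i>j.\end{cases}
\end{equation}
For the middle case, use $a_j=c_j-c_{j-1}$, $[Y_j,c_{j-1}]=0$ and $[X_j,c_j]=0$.

The space $M'$ consists of the derivations $\ff\to M$ modulo inner ones. A derivation is freely determined by its values on the $a_i$. The action of $X_j$ on $M'$ can be computed with the lift $Y_j$. If $\phi$ is a derivation and $[Y_j,a]=[b,b']$ with $a,b,b'\in\ff$ of weight one, then
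\begin{equation}\label{action}
(Y_j\phi)(a)=Y_j\phi(a)-b\,\phi(b')+\ve\, b'\phi(b).
\end{equation}
Let $\Der_k$ be the space of derivations that vanish on $a_0,\dots,a_{k-1}$. By \eqref{brackets} it is preserved by each $Y_j$. Since $a_0$ acts injectively, $\Der_1$ embeds in $M'$, and evaluation at $a_0$ identifies the quotient with $M/a_0M$. On this quotient $X_j$ acts as $Y_j$. For $1\le k\le n-1$, evaluation at $a_k$ identifies $\Der_k/\Der_{k+1}$ with $M$. By \eqref{brackets} and \eqref{action}, on this copy of $M$ the element $X_j$ acts as
\[
X_j\quad\text{if }j<k,\qquad X_k+c_k\quad\text{if }j=k,\qquad Y_j\quad\text{if }j>k .
\]

So on the $k$th of these $n$ subquotients ($0\le k\le n-1$), $\fa$ acts through a homomorphism $\fa\to\fa_{\pi_k}$ that splits the forgetful map. This homomorphism is injective, and it sends the part of $\fa$ lying in the image of $\fh$ into $\fa_{\pi_k}\cap\fh$. By PBW, a free module over a Lie algebra is free over any subalgebra. This handles $k\ge1$. For $k=0$, the algebra $\fa_{\pi_0}$ is the product of the image of $\fa$ and the subalgebra generated by $a_0$, so $M/a_0M$ is free as well. An extension of free modules is free, and so $M'$ satisfies the hypothesis.
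\end{proof}

\subsection{Step 2: the induced module}
We return to $n\ge4$ and to the module $M$ induced from $\sigma'$.

\begin{lem}\label{induced}
Let $N$ be a $\ft_n$-module, regarded as a $\ft_{n+1}$-module. Then $H^k(\ft_{n+1};M\otimes N)=0$ for $k\le n-2$. If $\sigma'$ is unbalanced, this also holds for $k=n-1$.
\end{lem}

\begin{proof}
After an inversion we may assume that $\sigma'$ has center $\infty$, so that $\sigma'(t)=t+\alpha(t)y_\infty$ in weight one. Its image $\fq$ lies in $\ft_n\times Z_\infty$. If a subalgebra meets $\fq$ trivially, then PBW shows that $M$ is free over it. Then $M\otimes N$ is free over it too.

Let $\pi$ be an ordering of $\{0,\dots,n\}$ that begins with $0$, and write $\pi$ also for the induced ordering of $[n]$. Use the decomposition $\ft_{n+1}=\ft_n\oplus L$. The $L$-component of $\sum_j b_jX_j$ is $\ve\sum_j b_jy_j$. For $d$ odd, the $L$-component of $\sum_j b_j[X_j,X_j]$ has coefficient $b_j$ on $[y_j,y_j]$. In either case the $L$-component can lie in $Z_\infty$ only if all the $b_j$ are equal. Therefore $\fa_\pi\cap\fq$ is contained in the span of $D$ and $[D,D]$, where
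\[
D=\sum_jX_j=D_\pi+\ve y_\infty .
\]

This span maps injectively to $\ft_{\{0,1\}}$. So $\fa_\pi\cap\fk$ meets $\fq$ trivially, and Lemma \ref{tori} gives $H^k(\fk;M\otimes N)=0$ for $k\le n-2$. The first claim now follows from the Hochschild--Serre spectral sequence.

We have $D\in\fq$ if and only if $\alpha(D_\pi)=\ve$. For $d$ odd, $[D,D]=[D_\pi,D_\pi]+[y_\infty,y_\infty]$ lies in $\fq$ if and only if $\alpha(D_\pi)^2=1$. For $d$ odd, reversing $\pi$ also changes the sign of $D_\pi$. So if $\sigma'$ is unbalanced, then $\fa_\pi\cap\fq=0$ for every $\pi$. The second claim follows from Lemma \ref{tori} with $\fh=\ft_{n+1}$.
\end{proof}

\subsection{Step 3: finishing the proof of Theorem \ref{vanish}}
Since $M\cong U(L)$ and $L$ is free, the only cohomology of $L$ with coefficients in $M$ is $H^1(L;M)$. Hence
\begin{equation}\label{shift}
H^k\big(\ft_n;H^1(L;M)\otimes N\big)\cong H^{k+1}(\ft_{n+1};M\otimes N).
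\end{equation}
Evaluate derivations at the $n+1$ elements $y_1,\dots,y_n,y_\infty$. We claim that this gives an exact sequence of $\ft_n$-modules
\begin{equation}\label{cusps}
0\to H^1(L;M)\to\bigoplus_{c\in[n]\cup\{\infty\}}M/y_cM\to\Q\to0,
\end{equation}
where $\ft_n$ acts on $M/y_cM$ through $\sigma_c$.

The first map is equivariant because $\sigma_c(\ft_n)$ commutes with $y_c$. Suppose that a derivation has $\phi(y_c)=y_cu_c$ for every $c$. Then $\sum_{i=1}^ny_iu_i=\sum_{i=1}^ny_iu_\infty$ in the free algebra $U(L)$. So all the $u_c$ are equal, and $\phi$ is inner. The cokernel of the first map is $M/\sum_iy_iM=\Q$. This proves the claim.

In the summand $c=p'$, the class of $1$ spans a submodule, because $\sigma_{p'}(t)\cdot1=\sigma_{p'}(t)-\sigma'(t)$ is a multiple of $y_{p'}$. This submodule maps isomorphically onto $\Q$ in \eqref{cusps}. Therefore
\[
H^1(L;M)\cong\bigoplus_cQ_c,\qquad Q_c=\begin{cases}M/y_cM&c\neq p',\\ M/(y_{c}M+\Q)&c=p'.\end{cases}
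\]
By \eqref{shift} and Lemma \ref{induced}, every $H^k(\ft_n;Q_c\otimes N)$ vanishes in the range of Theorem \ref{vanish}.

Finally, filter $V(\sigma,\sigma')=M$ by the subspaces $y_p^jM$. In weight one, $\sigma(t)-\sigma_p(t)$ is a multiple of $y_p$. So these subspaces are submodules, and the successive quotients are copies of $M/y_pM$. The induced filtration of $\overline V(\sigma,\sigma')$ has successive quotients $Q_p$, and it is finite in each weight. This proves Theorem \ref{vanish}.\qed

\section{Exotic sections and the space of sections}

Fix a standard section $s$ with center $p$, direction map $v$ and linear section $\sigma$. Let $\ft_n$ act on $L$ through $\sigma$. Let $\bar L$ be the kernel of the map on $L$ that forgets all the old points except $x_p$, or except $x_1$ if $p=\infty$. Then $L=Z_p\oplus\bar L$ as modules. Witt's formula gives $\dim\bar L_r=\ell_r$, where the subscript is the weight.

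By PBW, $\bar L$ is a direct summand of $\overline V(\sigma,\sigma)$. So Theorem \ref{vanish} gives
\begin{equation}\label{lowdeg}
H^k(\ft_n;\bar L)=0\quad\text{for }k\le n-3,\text{ and for }k=n-2\text{ if $s$ is unbalanced.}
\end{equation}

\subsection{The top two degrees}

\begin{prop}\label{ranks}
For $k=n-2$ and $k=n-1$, the part of $H^k(\ft_n;\bar L)$ of weight $r$ has the dimension $h^k_r$ given by \eqref{table}. Moreover $h^{n-1}_r>0$ for all $r\ge4$.
\end{prop}

\begin{proof}
In this proof let $h^k(x)$ denote the actual Hilbert series of $H^k(\ft_n;\bar L)$. The differential of $A\otimes\bar L$ raises $k$ and $r$ by one. Taking Euler characteristics and using \eqref{lowdeg}, we get
\[
h^{n-1}(x)-x\,h^{n-2}(x)=(1-x)P(x).
\]
This settles the unbalanced case. In the balanced case we may assume that $p=\infty$, by an inversion, and write $\sigma(t)=t+\alpha(t)y_\infty$. It remains to show that $h^{n-2}=h^{n-1}$ for $d$ even, and that $h^{n-2}=x\,h^{n-1}$ for $d$ odd.

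\para{Case 1: $d$ is even}
The element $D=D_\pi$ does not depend on $\pi$ and is central in $\ft_n$. Its image $\sigma(D)=D+y_\infty$ is central in $\ft_{n+1}$, so $D$ acts trivially on $\bar L$. We have $\ft_n=\fk'\times\Q D$, where $\fk'$ is the kernel of $\ft_n\to\ft_{\{1,2\}}$. Thus
\[
H^k(\ft_n;\bar L)=H^k(\fk';\bar L)\oplus H^{k-1}(\fk';\bar L).
\]
The algebra $\fk'$ is an iterated extension of $n-2$ free Lie algebras, so it has no cohomology above degree $n-2$. By \eqref{lowdeg}, $H^*(\fk';\bar L)$ is concentrated in degree $n-2$. Hence $h^{n-2}=h^{n-1}$.

\para{Case 2: $d$ is odd}
Let $\theta_{ij}$ be the function on orderings of $[n]$ that equals $1$ if $i<_\pi j$ and $-1$ otherwise. Let $\Phi_k$ be the span of the products of $k$ such functions, with repetitions allowed. Then $\Phi_{k-2}\subset\Phi_k$. By the theorem of Varchenko and Gelfand \cite{VG}, $\theta_{ij}\mapsto\omega_{ij}$ gives a ring isomorphism $\bigoplus_k\Phi_k/\Phi_{k-2}\cong A$. For $k\ge n-2$, the space $\Phi_k$ consists of all the functions that are multiplied by $(-1)^k$ when the ordering is reversed.

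Since $\alpha^2=0$ in $A$, the function $\alpha(D_\pi)^2$ lies in $\Phi_0$ and so is constant. As $s$ is balanced, $\alpha(D_\pi)=\pm1$ for every $\pi$.

We claim that $\ad\sigma(D_\pi)$ has square zero and is exact on $\bar L$. After reversing $\pi$ if necessary and relabelling, we may assume that $\pi$ is the usual ordering and that $\sigma(D_\pi)=D_\pi-y_\infty$. We have $[t_{ij},y_i]=[y_i,y_j]=-[t_{ij},y_j]$. For the free generators $z_k=y_1+\dots+y_k$ of $L$, this gives $[D_\pi,z_k]=[z_k,y_\infty-z_k]$, and so
\[
[\sigma(D_\pi),z_k]=-[z_k,z_k].
\]
Thus $U(L)$ is a free product of differential algebras $\Q[z_k]$, each with homology $\Q$. Its augmentation ideal is acyclic and has $\bar L$ as a direct summand. The claim follows.

Put $C^k=\Phi_k\otimes\bar L$, with differential $\sum_{i<j}\theta_{ij}\otimes\ad\sigma(t_{ij})$. At the ordering $\pi$ this operator is $\ad\sigma(D_\pi)$. By the claim, $C$ is a complex, and $H^k(C)=0$ for $k\ge n-1$. The short exact sequences $0\to C^{k-2}\to C^k\to A^k\otimes\bar L\to0$ give exact sequences
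\[
H^{k-2}(C)\to H^k(C)\to H^k(\ft_n;\bar L)\to H^{k-1}(C)\to H^{k+1}(C).
\]
The third map raises the weight by one, and the others preserve it. By \eqref{lowdeg} and induction, $H^k(C)=0$ for $k\le n-3$. So both $H^{n-2}(\ft_n;\bar L)$ and $H^{n-1}(\ft_n;\bar L)$ are isomorphic to $H^{n-2}(C)$, the second with a shift of weight. This gives $h^{n-2}=x\,h^{n-1}$.

\para{Positivity}
In every case,
\[
h^{n-1}_r\ge\ell_r\dim A^{n-1}-\ell_{r-1}\dim A^{n-2}=(n-1)!\Big(\ell_r-\ell_{r-1}\sum_{j=1}^{n-1}\frac1j\Big).
\]
For $r\ge3$ we have $\ell_r=\dim L_r$, and Witt's formula gives $|r\ell_r-n^r|\le\frac43n^{r/2}\le\frac16n^r$. So for $r\ge4$,
\[
\frac{\ell_r}{\ell_{r-1}}\ge\frac34\cdot\frac57\,n>\frac n2\ge\sum_{j=1}^{n-1}\frac1j .\qedhere
\]
\end{proof}

\subsection{The proof of (2) and (3) of Theorem \ref{space}}
By \eqref{congruence}, a nonlinear component of a Maurer--Cartan element has weight at least $3$. Since $Z_p$ lives in weights at most $2$, the Maurer--Cartan element of $v$ is linear. Hence so is that of $s$. It is
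\[
\tau=\sum_{i<j}\omega_{ij}\otimes\sigma(t_{ij}).
\]
By (R1), (R2) and the splitting in Section 2.2, the space of sections of the rationalized bundle is modelled by $A\otimes L$ with differential $\partial=\ad\tau$.

\begin{proof}[\bf Proof of (2) of Theorem \ref{space}]
By (R3), the rank of $\pi_j(\Gamma,s)$ is the dimension of
\[
H_{j-1}(A\otimes L,\partial)=H_{j-1}(A\otimes Z_p,\partial)\oplus H_{j-1}(A\otimes\bar L,\partial).
\]
The first summand computes $\pi_j(\Map(B,S^{d-1}),v)$ rationally. The second has dimension $E_j$, by \eqref{lowdeg} and Proposition \ref{ranks}.
\end{proof}

A section homologous to $s$ gives a Maurer--Cartan element $\tau+u$ with $u\in A^{\ge2}\otimes\bar L$, well defined up to gauge transformations by $A\otimes L$. In the next two lemmas, either $k=n-1$, or $k=n-2$ and $d\ge4$. If $u\in A^k\otimes\bar L$ is a cocycle of degree $-1$, then $[u,u]=0$ because $2k\ge n$. So $\tau+u$ is a Maurer--Cartan element. By \eqref{congruence}, there are then no elements of degree $-1$ in any higher $A$-degree.

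\begin{lem}\label{distinct}
Let $u,u'\in A^k\otimes\bar L$ be cocycles of degree $-1$. Then $\tau+u$ and $\tau+u'$ are gauge equivalent if and only if $u$ and $u'$ are cohomologous.
\end{lem}

\begin{proof}
If $x\in A^{k-1}\otimes\bar L$ has degree $0$, then $e^{\ad x}(\tau+u)=\tau+u-\partial x$. This proves one direction.

Conversely, suppose that $e^{\ad x}(\tau+u)=\tau+u'$, where $x\in A\otimes L$ has lowest $A$-degree $i\ge1$. If $i\ge k-1$, then $u-u'=\partial x_{k-1}$, and we are done after projecting to $\bar L$. If $i\le k-2$, then $\partial x_i=0$. By \eqref{lowdeg}, $x_i=\partial y+\zeta$ for some $y\in A^{i-1}\otimes \bar L$ and some cocycle $\zeta\in A^i\otimes Z_p$.

The element $[\tau+u,y]$ commutes with $\tau+u$, and its lowest term is $\partial y$. The element $\zeta$ has degree $0$ and weight at most $2$, so it vanishes unless $d=3$. In that case $k=n-1$, so $\zeta$ commutes with $u$ as well as with $\tau$. Thus the gauge transformations of $[\tau+u,y]$ and of $\zeta$ both fix $\tau+u$. Composing with their inverses, we can increase $i$. After finitely many steps $i\ge k-1$.
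\end{proof}

\begin{lem}\label{realize}
The cocycles $u\in A^k\otimes\bar L$ of degree $-1$ for which $\tau+u$ comes from a continuous section include a lattice in the space of all such cocycles.
\end{lem}

\begin{proof}
The space $B$ is simply connected and has free homology. So we may replace it by a CW complex with cells only in the dimensions $0,d-1,\dots,(n-1)(d-1)$. Let $q=k(d-1)$, let $B_q$ be the $q$-skeleton, and let $F$ be the fiber of $f_{n,1}$. The inclusion of $B_q$ is modelled by $A\to A/A^{>k}$. The group $G=H^q(B;\pi_qF)$ is finitely generated, and $G\otimes\Q$ is the part of $A^k\otimes L$ of degree $-1$. For $u\in G$, modify $s$ by $u$ on the $q$-cells. This gives a section $s_u$ over $B_q$, whose Maurer--Cartan element is $\tau+u$. If $k=n-1$, then $B_q=B$ and we are done.

Let $k=n-2$. The only obstruction to extending $s_u$ is a class $o(u)\in H^{q+d-1}(B;\pi_{q+d-2}F)$. We claim that $o$ is additive. Compose the attaching map of a top cell with the pinch map $B_q\to B_q\vee\bigvee S^q$. The result is the sum of the attaching map and a class $\psi$ from the homotopy fiber of $B_q\vee\bigvee S^q\to B_q$. That fiber is the $(q-1)$-connected suspension $(\bigvee S^q)\wedge(\Omega B_q)_+$. Its map to $F$, induced by $s$ and $u$, is additive in $u$ with respect to the suspension coordinate. The value of $o(u)$ on the cell is the image of $\psi$ under this map. Since $q+d-2\le2q-2$, Freudenthal's theorem shows that $\psi$ is a suspension. This proves the claim.

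If $u$ is rationally a cocycle, then $\tau+u$ is a Maurer--Cartan element over all of $B$, so $o(u)$ is torsion. Hence $s_u$ extends for all $u$ in a subgroup of finite index among such classes. The extension has Maurer--Cartan element $\tau+u$, since there are no elements of degree $-1$ in $A$-degree $n-1$.
\end{proof}

\begin{proof}[\bf Proof of (3) of Theorem \ref{space}]
The number $E_0$ is the dimension of the homology of $A\otimes\bar L$ in degree $-1$. By \eqref{congruence}, $A$-degree $n-1$ can contribute only when $n\equiv2\pmod{d-2}$. The weight is then at least $n\ge 4$, and the contribution is positive by Proposition \ref{ranks}.

Similarly, $A$-degree $n-2$ can contribute only when $s$ is balanced and $n\equiv3\pmod{d-2}$. For $d\ge4$ we then have $n\ge d+1$, and the weight $r$ is at least $n-1$. The contribution is $h^{n-1}_r$ with $r\ge4$ if $d$ is even, and $h^{n-1}_{r-1}$ with $r-1\ge4$ if $d$ is odd. So it is positive. For $d=3$ the congruence $n\equiv2$ always holds. This proves the criterion for $E_0>0$.

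Let $\tau+u$ come from a section homologous to $s$. The lowest component of $u$ is a cocycle. If it is a coboundary, a gauge transformation removes it. So if $E_0=0$, we can remove all of $u$.

Suppose that $E_0>0$, and exclude for a moment the case that $d=3$ and $s$ is balanced. Then exactly one $A$-degree $k$ contributes to $E_0$, and we can arrange that $u$ is a cocycle in $A^k\otimes\bar L$. By Lemma \ref{distinct}, the cohomology class of $u$ is a complete invariant of the rational homotopy class. By Lemma \ref{realize}, its values contain a lattice. In the excluded case, the two lemmas with $k=n-1$ still give infinitely many classes.
\end{proof}

\subsection{The proof of (2) of Theorem \ref{main}}
\begin{proof}[\bf Proof of (2) of Theorem \ref{main}]
Let $s$ be a balanced standard section. By Theorem \ref{space}(3), the sections homologous to $s$ form infinitely many rational homotopy classes. Every standard section homologous to $s$ has Maurer--Cartan element $\tau$. So only one of these classes contains a standard section. This settles the case $m=1$.

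For general $m$, add $m-1$ more points on a short segment that starts at $x_0$. Forgetting them recovers the original section, and it turns any cabling into a standard section up to homotopy. So the resulting multisections have the required properties.
\end{proof}

\subsection{The unordered case}
\begin{proof}[\bf Proof of Corollary \ref{unordered}]
The pullback is a $\Sigma_n$-equivariant section. Its center is unique, hence fixed by $\Sigma_n$, hence equal to $\infty$. The class $\alpha$ is integral and $\Sigma_n$-invariant. For $d$ odd this forces $\alpha=0$. For $d$ even, $\alpha$ is an integer multiple of $\sum_{i<j}\omega_{ij}$, so $\alpha(D_\pi)$ is divisible by $\binom n2$. In both cases the section is homologous to an unbalanced standard section with center $\infty$. Now apply Theorem \ref{space}(3).
\end{proof}

\section{Further questions}

\begin{que}
Find geometric constructions of the exotic sections of Theorem \ref{main}(2). Which of them can be made $\Sigma_n$-equivariant?
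\end{que}

\begin{que}
Determine the finite set of homotopy classes of sections that are rationally homotopic to a given standard section.
\end{que}

\begin{que}
For which other simply connected manifolds, and for which $n$, is every multisection rationally homotopic to a cabling?
\end{que}

\end{document}
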